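# Phase ordering without bias for Ising dynamics on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that low-temperature Ising Glauber dynamics on a random $d$-regular graph, started from a uniformly random configuration, reaches equilibrium in time $O(\log n)$. In zero field this holds for every $d\ge3$ and $\beta_c<\beta\le\beta_c+c/\log d$, where $\beta_c\sim1/d$. In an arbitrarily small positive field it holds at every temperature. We also prove $O(\log n)$ mixing within a phase, from every sufficiently biased configuration, for all $d\ge3$ and all $\beta>\beta_c$.

## 1. Results

Let $G=(V,E)$ be a uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$. The Ising measure at inverse temperature $\beta>0$ and field $b\ge0$ is
$$\pi(x)\propto\exp\Big(\beta\sum_{uv\in E}x_ux_v+b\sum_v x_v\Big),\qquad x\in\{\pm1\}^V.$$
Put $M(x)=\sum_vx_v$, $m=M/n$, $\theta=\tanh\beta$ and $\beta_c=\operatorname{artanh}\frac1{d-1}$. For $b=0$ let $\pi^\pm=\pi(\cdot\mid\pm m>0)$, and for $b>0$ let $\pi^+=\pi$.

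The Glauber dynamics $X_t$ resamples each spin at rate one, and $P_t$ is its semigroup. We write $\nu_p$ for the product measure with plus density $p$. "Whp" means with probability $1-o(1)$ over $G$.

For $\beta>\beta_c$ and $b$ zero or small, worst-case mixing takes exponential time. The theory of phase ordering [Br] predicts that the dynamics started from a disordered configuration nevertheless selects a phase and equilibrates quickly.

**Previous results.** The following are known in zero field.

- Gheissari, Sly and Sohn [GSS], extending [GhS], proved convergence to $\pi^+$ in time $O(\log n)$ from every sufficiently biased configuration, for $d\ge7$ and $\beta\ge C\log d/d$.
- Li and Sly [LS] extended this to $\beta\ge C/d$ with $C$ large. Paliy and Sohn [PS] treated large $d$, $C/d\le\beta\le1/(16\sqrt d)$ and $m(X_0)\ge2\beta$.
- Galanis and Štefankovič [GaŠ] covered all $d\ge3$ and $\beta>\beta_c$, from the all-plus configuration, in time $n^{1/2+o(1)}$.
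- For the unbiased start $\nu_{1/2}$, Gheissari, Perkins and Yap [GPY] proved a subexponential bound when $\beta<1/(8\sqrt{d-1})$.

On trees, Caputo and Martinelli [CM] asked which biases $p$ lead to the plus phase, and gave sufficient conditions.

**New results.** The constants $C$ and $\gamma$ below depend on $d,\beta,b$.

**Theorem 1 (no bias, zero field).** There is an absolute constant $c>0$ such that the following hold whp for $d\ge3$, $b=0$ and $\beta_c<\beta\le\beta_c+c/\log d$.

(a) $\|\nu_{1/2}P_t-\pi\|_{\rm TV}\le n^{-1/30}$ for all $t\ge C\log n$.

(b) For fixed $p>1/2$, $\|\nu_pP_t-\pi^+\|_{\rm TV}=o(1)$ uniformly over $C\log n\le t\le e^{n/C}$.

(c) If also $\beta\le\beta_c+c\,d^{-1/2}\log d$, then for *every* configuration $x$ there is $a\in[0,1]$ such that
$$\|\delta_xP_t-a\pi^+-(1-a)\pi^-\|_{\rm TV}\le n^{-10}\qquad(C\log n\le t\le e^{n/C}).$$

For large $d$, parts (a) and (b) cover every temperature from the critical one down to an $O(\log d/d)$ fraction of it.

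**Theorem 2 (no bias, every temperature).** Let $d\ge3$, $\beta>0$, $b>0$ and $p\ge1/2$. Whp, $\|\nu_pP_t-\pi\|_{\rm TV}\le n^{-10}$ for all $t\ge C\log n$.

If $\beta>\beta_c$ and the field is switched off at a suitable time $t_0$ independent of $n$, then the law is within $n^{-10}$ of the zero-field measure $\pi^+$ for $C\log n\le t\le e^{n/C}$.

**Theorem 3 (mixing within a phase).** Let $d\ge3$, and let either $b>0$, or $b=0$ and $\beta>\beta_c$. There is $\gamma>0$ such that whp
$$\|\nu P_t-\pi^+\|_{\rm TV}\le n^{-11}\qquad(C\log n\le t\le e^{n/C})$$
for every probability measure $\nu\le e^{\gamma n}\pi^+$, and for every $\nu=\delta_x$ with $m(x)\ge1-\gamma$.

We do not settle the unbiased zero-field problem for $\beta>\beta_c+c/\log d$. The constant $c$ is not computed, and for small $d$ the window in Theorem 1 is narrow.

**Method and credit.**

- Section 3 proves Theorem 3 by tracking one disagreement together with a set of local defects. It uses censoring [PW, MS] and a tree estimate in the spirit of [MSW, CM].
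- Section 4 proves that, at any temperature, the dynamics leaves linearly unstable configurations in logarithmic time. The tools are discrete versions of the Helffer–Sjöstrand representation and of Picone's inequality.
- Section 5 shows that, in the range of Theorem 1, a locally equilibrated configuration is ordered, unstable, or "gapped".
- Section 6 shows that the dynamics does not find gapped configurations. It adapts the ensemble argument of Huang and Sellke [HS].
- Section 8 proves Theorem 2 by a sliding argument along an interpolation of the noise, of the kind used in [GaSu].

## 2. Preliminaries

Constants $c,C$ are positive and independent of $n$, and $n$ is large. Auxiliary letters are local to their section.

### 2.1 Dynamics

Let $A$ be the adjacency matrix and let $x^v$ be $x$ flipped at $v$. Let $E_U$ denote expectation under $\pi$ given the spins outside $U$. Put
$$\partial_vf=\tfrac12\big(f|_{x_v=1}-f|_{x_v=-1}\big),\qquad \hat x_v=\tanh(\beta(Ax)_v+b),\qquad s_v=1-\hat x_v^2.$$
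The generator is $\mathcal L=\sum_v\mathcal L_v$, where $\mathcal L_v=E_v-I$. With $c_v$ the flip rate,
$$\mathcal L_vf=(\hat x_v-x_v)\partial_vf=c_v(x)\big(f(x^v)-f(x)\big),\qquad \pi(f\mathcal L_vg)=-\pi(s_v\,\partial_vf\,\partial_vg).\tag{1}$$
We write $P^U_t$ for the semigroup that updates only $U$. Chains are coupled monotonically through common Poisson clocks and uniform variables. We use the same notation on the $d$-regular tree $\mathbb T$, with root $o$.

### 2.2 The tree

Let $\phi(y)=\operatorname{artanh}(\theta\tanh y)$ and $\Phi(y)=b+(d-1)\phi(y)$. The function $\phi$ is odd, increasing, $\theta$-Lipschitz, bounded by $\beta$, and strictly concave on $[0,\infty)$.

Under the hypotheses of Theorem 3, $\Phi$ has a unique positive fixed point $y_*$. It attracts $(0,\infty]$ and satisfies $(d-1)\phi'(y_*)<1$. It corresponds to the maximal Gibbs measure $\mu^+$, whose magnetization is $m_*>0$. The all-plus dynamics on $\mathbb T$ converges to $\mu^+$. For $b=0$ the other fixed points, $-y_*$ and $0$, give $\mu^-$ and the free measure $\mu^0$.

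Define cavity fields by $y^{(0)}_{u\to v}=x_u\cdot\infty$ and
$$y^{(r+1)}_{u\to v}=b+\sum_{w\sim u,\,w\ne v}\phi\big(y^{(r)}_{w\to u}\big).\tag{2}$$
Under any Gibbs measure, reverse martingale convergence gives almost sure limits $y_{u\to v}$. They satisfy the same recursion and determine the conditional law given the tail $\sigma$-field. If they all equal one constant, the measure is the one associated with that fixed point.

### 2.3 Good graphs

The following properties hold whp.

- **(G1)** For fixed $r$, each ball of radius $r$ has at most one cycle, and all but $o(n)$ have none.
- **(G2)** The nontrivial eigenvalues of $A$ have modulus at most $2\sqrt{d-1}+o(1)$.
- **(G3)** For fixed $\eta\in(0,1)$, each set $S$ with $|S|\le e^{-C_d/\eta}n$ spans at most $(1+\eta)|S|$ edges.
- **(G4)** There is an absolute $C_1\ge1$ such that, for $\varepsilon\in[\log d/d,1]$ and $a,a'\in\{0,\pm1\}^V$ with supports of size at most $\varepsilon n$,
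$$\big|\langle a,Aa'\rangle-\tfrac dn\langle a,1\rangle\langle a',1\rangle\big|\le C_1\varepsilon n\sqrt{\varepsilon d\log d}.$$
- **(G5)** For fixed $\delta>0$, $\pi(||m|-m_*|>\delta)\le e^{-c(\delta)n}$. If $b>0$, this holds with $m$ in place of $|m|$.

Property (G1) is classical, and (G2) is Friedman's theorem [F]. For (G3), the expected number of violating $k$-sets is at most $(C(k/n)^\eta)^k$.

Property (G5) follows by Markov's inequality from two known facts [DM, DMSS]. The exponent of the first moment of the partition function, as a function of the edge statistics, is maximized only at those of $\mu^+$ (and $\mu^-$ if $b=0$). The quenched free energy converges in probability to this maximum.

We need (G4) also in the configuration model, with failure probability $e^{-cn}$. Order the half-edges uniformly, pair consecutive ones, and label each by $(a_v,a'_v)$. The labels are i.i.d. conditioned on their counts, an event of probability at least $(dn+1)^{-9}$. Without the conditioning, $\langle a,Aa'\rangle$ is a sum of $dn/2$ independent bounded terms of variance at most $4\varepsilon^2$. Bernstein's inequality gives failure probability $\exp(-c'C_1\varepsilon n\log d)$ with $c'$ absolute. This beats the at most $(2ed)^{2\varepsilon n}$ choices of $a,a'$.

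By diagonalization, fix sets of *good* graphs of probability $1-o(1)$ on which (G1)–(G5) hold uniformly. Except in Section 6, $G$ is good.

### 2.4 Empirical measures

Let $\operatorname{emp}(x)$ be the law of the pullback of $x$ along a uniformly random covering map $\mathbb T\to G$. It is automorphism invariant. For fixed $t,\delta>0$ and local $f$,
$$\mathbb P_x\big(|\operatorname{emp}(X_t)(f)-\operatorname{emp}(x)(P_tf)|>\delta\big)\le e^{-cn}.\tag{3}$$
This is the standard consequence of (G1), finite speed of propagation and the bounded differences inequality. If $X_0\sim\nu_p$, we may replace $\operatorname{emp}(x)$ by $\nu_p$. The same holds for pairs of chains driven by i.i.d. vertex labels.

Call an invariant law of a configuration, or of a pair of configurations, *realizable* if it is a limit of empirical measures on good graphs as $n\to\infty$. Realizable laws form a compact set. Under such a law, every bounded equivariant field $(Y_v)$ and every equivariant vertex set $S$ satisfy
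$$\operatorname{sd}\Big(\sum_{u\sim o}Y_u\Big)\le2\sqrt{d-1}\,\operatorname{sd}(Y_o),\tag{4}$$
$$0<\mathbb P(o\in S)<e^{-C_d/\eta}\quad\Longrightarrow\quad\mathbb E[\deg_S(o)\mid o\in S]\le2+2\eta.\tag{5}$$
Both follow from (G2) and (G3) by approximation with local functions.

For local $f$, put $\mathcal D_f(x)=\operatorname{emp}(x)(\mathcal L_of)$. An invariant law $\mu$ is Gibbs exactly when $\mu(\mathcal L_of)=0$ for all local $f$. By (G1), $\mathcal D_f=\frac1n\sum_v\mathcal L_vf_v+o(1)$ for bounded local functions $f_v$ on $G$.

Split $V$ into boundedly many classes of distant vertices. Under $\pi$, given the spins outside one class, the terms $\mathcal L_vf_v$ in that class are independent and centered. Hence $\pi(|\mathcal D_f|>\delta)\le e^{-cn}$. The only invariant Gibbs measure with magnetization $m_*$ is $\mu^+$. So (G5) and compactness give, for each neighborhood $\mathcal U$ of $\mu^+$,
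$$\pi^+(\operatorname{emp}\notin\mathcal U)\le e^{-c(\mathcal U)n}.\tag{6}$$

The next estimate, valid for all $\beta$ and $b$, is of the type used in [KOV].

**Lemma 2.1.** Let $W=\frac1n\sum_UW_U$, where the sets $U$ are nonempty, $|U|\le K$, and each vertex lies in at most $K$ of them. Suppose $|W_U|\le K$ and $E_UW_U\le0$. The functions $W_U$ need not be local. For $\delta>0$ there is $C$ such that, for all $x$ and $T$,
$$\mathbb P_x\Big(\int_0^TW(X_t)\,dt>\delta T+C\Big)\le e^{-n}.$$
The conclusion also holds for $W=\mathcal D_f^2$.

*Proof.* Let $\pi(g^2)=1$ and $\mathcal E(g)=\sum_v\|\mathcal L_vg\|_2^2$. Since $\pi((E_Ug)^2W_U)\le0$, the Poincaré inequality on bounded sets gives
$$\pi(g^2W_U)\le2K\|g-E_Ug\|_2\le C\Big(\sum_{v\in U}\|\mathcal L_vg\|_2^2\Big)^{1/2}.$$
Thus $\pi(g^2W)\le C\sqrt{\mathcal E(g)/n}\le\delta+C'\mathcal E(g)/n$. The Feynman–Kac formula yields
$$\mathbb E_\pi\exp\Big(\frac n{C'}\int_0^T(W(X_t)-\delta)\,dt\Big)\le1.$$
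Now use Markov's inequality and $\pi(x)\ge e^{-Cn}$.

For $Y=\frac1n\sum_v\mathcal L_vf_v$ we have $Y^2=\frac1n\sum_v(E_vY)\mathcal L_vf_v+O(1/n)$. This gives the last claim. ∎

## 3. Mixing within a phase

Fix $y_0\in(0,y_*)$ with $\lambda:=(d-1)\phi'(y_0)<1$. Note that $\Phi(y_0)>y_0$.

### 3.1 Defects

**Lemma 3.1.** Consider the Ising model on a $(d-1)$-ary tree of depth $j$ whose root has a frozen parent. Give the leaves fields at least $y_0$ in place of $b$, except for at most $8d$ leaves with arbitrary fields. For large $j$, the field $y^{(j)}$ computed at the root from the leaf *spins* is less than $y_0$ with probability at most $q_j=\exp(-e^{cj})$.

*Proof.* Let $p_j$ be the supremum of this probability when no leaf is exceptional. In that case, if the parent has spin $\sigma$,
$$\mathbb E\tanh(y^{(j)}+\beta\sigma)=\mathbb E x_{\rm root}\ge\tanh(\Phi^j(y_0)+\beta\sigma),\qquad y^{(j)}\le\Phi^j(\infty).$$
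Both iterates tend to $y_*>y_0$, so $p_j\to0$.

Changing one cavity field at depth $k$ changes the root field by at most $2\beta\theta^{k-1}$. Fix $k$ with $\Phi^k(y_0)-2\beta(8d+1)\theta^{k-1}\ge y_0$. If $y^{(j)}<y_0$, then at least $8d+2$ vertices at depth $k$ have $y^{(j-k)}<y_0$. Two of them have no exceptional descendants.

Given the spins at depth $k-1$, the subtrees are independent. The probability is therefore at most $d^{2k}p_{j-k}^2$. In particular $p_j\le d^{2k}p_{j-k}^2$, which gives doubly exponential decay. ∎

Let $j$ be large. For a directed edge $e$ with tail $v$ and head $u$, let $T_e$ be the subgraph traced by the nonbacktracking walks of length $2j+1$ that start with $e$. Call $e$ *regular* if $T_e$ is a tree. In that case give $v$ depth $-1$ and $u$ depth $0$, and define the following.

- $U_e$ is the set of vertices at depths $0,\dots,2j-1$.
- The *children* of $e$ are the edges directed from depth $j-1$ to depth $j$.
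- $e$ is *bad* in $x$ if $y^{(j)}_{u\to v}(x)<y_0$. This is a decreasing event. Only regular edges are called bad.
- $e$ is *supported* in $x$ if it has eight bad children with distinct tails. This depends only on the spins at depth $2j$.

A family of regular edges is *separated* if the trees $T_e$ are vertex-disjoint.

**Lemma 3.2.** A regular edge has at most one irregular child. Let $\varepsilon_1=e^{-56jC_d}/(56j)$. If $S$ is separated, $|S|\le\varepsilon_1n$, and every member is supported, then the children of $S$ contain a separated family of $4|S|$ bad edges.

*Proof.* For a separated family $S$, call the vertices at depths $j-1$ and $j$ of its trees the *belt*. A walk defining $T_c$, for a child $c$, never returns to the belt after traversing $c$. To see this, note that it first descends to depth $2j$ and then takes an edge belonging to none of the trees. Any such edge ends outside the trees or at depth $-1$ or $2j$. At most $j-1$ steps then remain, too few to reach the belt along tree edges.

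Take $S=\{e\}$ and suppose two children $c,c'$ are irregular. By (G1), $T_c$ and $T_{c'}$ contain the same cycle, and it does not use $c$. But their intersection, together with $T_e$, produces a cycle through $c$. This contradicts (G1).

For the second claim, select eight bad children with distinct tails for each $e\in S$. The *trunk* of $e$ is the subtree spanning its head and these tails. Call a selected child $c$ *crowded* if $T_c$ meets $T_{c'}$ for another selected child $c'$. For each crowded $c$, take a path of length at most $4j+2$ that starts with $c$ and leads to the tail of $c'$. Stop it at its first return to a trunk.

The union $\Gamma$ of the trunks and these paths has at most $56j|S|$ vertices. Its non-trunk vertices have degree at least two. Each trunk is a tree, and each crowded child adds one to the degree of its tail. Therefore, by (G3),
$$\#\{\text{crowded}\}-2|S|\le\sum_{v\in\Gamma}(\deg_\Gamma v-2)=2\big(|E(\Gamma)|-|V(\Gamma)|\big)\le2|S|.$$
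At least $4|S|$ selected children are uncrowded, and these are separated. ∎

We also need a ball around each vertex $w$. There are radii $r_1<r_2=O(j)$ such that every cycle of $B_{r_2+2j}(w)$ lies in $B_{r_1}(w)$ and
$$2\beta d^{r_1+j}\lambda^{r_2-r_1}\le1/8.\tag{7}$$
Take $r_1=0$ and $r_2=Kj$ if $B_{(K+2)j}(w)$ is a tree. Otherwise take $r_1=(K+2)j$ and $r_2=K'j$, using (G1). Here $K$ and $K'$ are large and independent of $j$.

Let $N=e^{O(j)}$ bound the numbers of vertices and directed edges in all these balls and in every $T_e$. Put $q=N^{-100}$ and $\rho=N^{-3}$. Fix $j$ so large that $q_j\le q$ and $dq_j<\varepsilon_1$. An unsupported edge has at most $8d$ bad or irregular children. So Lemma 3.1 gives
$$E_{U_e}\mathbf 1\{e\text{ bad}\}\le q+\mathbf 1\{e\text{ supported}\}.\tag{8}$$

**Lemma 3.3.** There is $c_2>0$ such that every nonempty separated $S$ satisfies
$$\pi^+(\text{all of }S\text{ is bad})\le\rho^{2|S|}+e^{-c_2n}.$$

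*Proof.* Under $\mu^+$ an edge is bad with probability at most $q_j$. By (6), there are at most $\varepsilon_1n$ bad edges, except with $\pi^+$-probability $e^{-c_2n}$.

On this event, start from $S_0=S$. While at least half of $S_i$ is supported, use Lemma 3.2 to choose a separated family $S_{i+1}$ of $2|S_i|$ bad children. This must stop at a family of some size $k\ge|S|$, at least half of which is bad and unsupported.

There are at most $(2N)^{|S_{i+1}|}$ choices at each step, hence at most $(2N)^{2k}$ possible final families of size $k$. By (8) and conditional independence, each contributes $\pi$-probability at most $2^kq^{k/2}$. Since $\pi^+\le3\pi$, the total is at most $3\sum_{k\ge|S|}(8N^2q^{1/2})^k\le\rho^{2|S|}$. ∎

### 3.2 Proof of Theorem 3 for $\nu\le e^{\gamma n}\pi^+$

Let $\Omega^+$ be the support of $\pi^+$, an increasing set. If $b=0$, (G5) gives $n\pi(|m|\le2/n)\le e^{-c_0n}$. The stationary chain thus enters or leaves $\Omega^+$ by time $t$ with probability at most $te^{-c_0n}$. If $b>0$ this probability is zero, and we set $c_0=1$.

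We may assume $c_2\le c_0$. Choose $\varepsilon_2\le\varepsilon_1$ with $\rho^{-4\varepsilon_2}\le e^{c_2/8}$, and let $\gamma\le\min(\varepsilon_2,c_2/4)$.

**Step 1: a monotone density.** Among the probability measures that are stochastically below $\nu$ and bounded by $e^{\gamma n}\pi^+$, choose one minimizing the mean of $M$. Its density $f$ with respect to $\pi^+$ is decreasing, since otherwise some mass could be moved down. Extend $f$ by $e^{\gamma n}$ outside $\Omega^+$, so that it remains decreasing.

Start $X$ from $f\pi^+$ and $Y$ from all-plus. The chain started from $\nu$ can be coupled between them. Let $D_t=\{v:X_t(v)\ne Y_t(v)\}$.

**Step 2: censoring.** Fix $L$. For decreasing $g$ with values in $[0,1]$, any $U\subset V$, and $t\le n$, we claim
$$\mathbb E[g(X_{t+L})-g(Y_{t+L})]\le\mathbb E[P_L^Ug(X_t)-P_L^Ug(Y_t)]+e^{-c_0n/2}.\tag{9}$$
By reversibility, the law of $Y_t$ has an increasing density with respect to $\pi$. Also, the law of $X_t$ differs from $(P_tf)\pi^+$ by total mass at most $3te^{(\gamma-c_0)n}$. The function $\mathbf 1_{\Omega^+}P_tf$ is decreasing except across the boundary of $\Omega^+$. Now
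$$\frac d{ds}\mathbb E\,P^U_{L-s}g(X_{t+s})=\sum_{v\notin U}\mathbb E\,\mathcal L_vP^U_{L-s}g(X_{t+s}).$$
By (1), this is at most $n^{O(1)}e^{(\gamma-c_0)n}$. The corresponding derivative for $Y$ is nonnegative. Integration gives (9).

Choose $L$ so that the dynamics on any set of at most $N$ vertices, with any frozen boundary, is within $q$ of equilibrium at time $L$. For $k\ge0$ define
$$a_k(t)=\max_w\ \max_{S\text{ separated},\ |S|=k}\mathbb P(w\in D_t,\ \text{all of }S\text{ is bad in }X_t).$$

**Step 3: the recursion for $k=0$.** Apply (9) to $g=\mathbf 1\{x_w=-1\}$ and $U=B_{r_2+j-1}(w)$. Suppose no outward edge with head at distance $r_2$ is bad in $X_t$. Then, for every boundary condition above $X_t$, the cavity fields at distances $r_1+1,\dots,r_2$ are at least $y_0$. Changing one boundary spin therefore changes $E_Ug$ by at most $2\beta\phi'(y_0)^{r_2-r_1}$.

By (7), these influences sum to at most $1/8$. Also $|P_L^Ug-E_Ug|\le q$, and $P_L^Ug(X_t)=P_L^Ug(Y_t)$ unless $D_t$ meets the ball. Hence
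$$a_0(t+L)\le(\tfrac18+2qN)a_0(t)+N^2a_1(t)+e^{-c_0n/2}.\tag{10}$$

**Step 4: the recursion for $1\le k\le\varepsilon_2n$.** Apply (9) to $g=\mathbf 1\{x_w=-1,\ \text{all of }S\text{ is bad}\}$ and $U=\bigcup_{e\in S}U_e$. The left side of (9) is at least the probability defining $a_k(t+L)$. The function $P_L^Ug$ depends on at most $2Nk$ spins. By (8) and separation,
$$0\le P_L^Ug\le\prod_{e\in S}\big(2q+\mathbf 1\{e\text{ supported}\}\big).$$
Expand the product. If $i$ specified members are supported, Lemma 3.2 provides a separated family of $4i$ bad children, with at most $\binom{Ni}{4i}\le N^{4i}$ possibilities. Therefore
$$a_k(t+L)\le2Nk\sum_{i=0}^k\binom ki(2q)^{k-i}N^{4i}a_{4i}(t)+e^{-c_0n/2}.\tag{11}$$

**Step 5: solving the recursion.** Let $\alpha(t)=\max_{0\le k\le4\varepsilon_2n}\rho^{-k}a_k(t)$. For $\varepsilon_2n<k\le4\varepsilon_2n$, Lemma 3.3 and Step 2 give
$$\rho^{-k}a_k\le\rho^{-k}\big(e^{\gamma n}(\rho^{2k}+e^{-c_2n})+e^{-c_0n/2}\big)\le e^{-cn}.$$
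In (11), use
$$a_{4i}\le\min(1,\rho^{4i}\alpha)\le\rho^{3i}\min(\alpha,\alpha^{3/4}),\qquad 2Nk(2q+N^4\rho^3)^k\le\rho^k/2.$$
Together with (10) and $a_0\le1$, this yields
$$\alpha(t+L)\le\min\big(\alpha(t)/2,\ \alpha(t)^{3/4}\big)+e^{-cn}.$$
Initially $\alpha\le e^{Cn}$. After $O(\log n)$ steps $\alpha\le2$, and after $O(\log n)$ more, $\alpha\le n^{-14}$.

So the chain from $\nu$ has coalesced with $Y$ by time $C\log n$, except with probability $n^{-13}$. The same holds for the chain from $\pi^+$. Since $\|\pi^+P_t-\pi^+\|_{\rm TV}\le3te^{-c_0n}$, the claim follows, with error at most $n^{-12}$. ∎

### 3.3 The basin of the plus phase

**Lemma 3.4.** Given $\delta_0\in(0,m_*/2]$, there are $\eta\in(0,\delta_0)$ and $L_0$ such that the increasing set
$$\mathcal B^+=\{x:\operatorname{emp}(x)(P_{L_0}x_o)>m_*-\eta\}$$
has the following property. For $x\in\mathcal B^+$, the conclusion of Theorem 3 holds for $\delta_x$, and $\mathbb P_x(m(X_t)<m_*-\delta_0)\le e^{-cn}$ for $L_0\le t\le n$.

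*Proof.* For small $\eta$, choose $L_0$ so that the all-plus dynamics on $\mathbb T$ has magnetization at most $m_*+\eta$ at time $L_0$. Couple the chains from $x$ and from $\pi^+$ below the all-plus chain. By (3) and (G5), all three magnetizations at time $L_0$ are within $2\eta$ of $m_*$, except with probability $e^{-cn}$.

On this event the first two chains differ in at most $4\eta n$ sites. The second has law at most $3\pi$. Summing over a Hamming ball shows that the conditional law of the first is at most $e^{\gamma(\eta)n}\pi^+$, where $\gamma(\eta)\to0$ as $\eta\to0$. Section 3.2 gives the first claim. The second follows from (G5) and the bound on leaving $\Omega^+$. ∎

The condition defining $\mathcal B^+$ is open in the empirical measure, and every invariant law dominating $\mu^+$ satisfies it. So $\mathcal B^+$ contains each $x$ with $\operatorname{emp}(x)$ close to such a law. In particular it contains each $x$ with $m(x)$ close to $1$. This completes the proof of Theorem 3.

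For $b=0$ put $\mathcal B^-=-\mathcal B^+$.

## 4. Escape from unstable configurations

A *test function* is a function $H$ such that each $\psi_v=\partial_vH$ depends only on the spins in $B_r(v)$ and lies between two positive constants. The radius $r\ge1$ and the constants are independent of $n$. Define
$$\mathcal R_H(x)=\frac{\sum_vs_v\psi_v\,\partial_v\mathcal LH}{\sum_vs_v\psi_v^2}.$$
This is a Rayleigh quotient for the linearized dynamics. Positive values indicate instability.

**Proposition 4.1.** For every test function $H$ and $\delta>0$, there are $\alpha\in(0,1)$ and $C$ with the following property. Put
$$F=\int_0^\infty e^{-\alpha t}P_tM\,dt,\qquad\bar u=\frac1n\sum_v\partial_vF\le\frac n\alpha.$$
Then for all $x,T,y$,
$$\mathbb P_x\Big(\int_0^T\mathcal R_H(X_t)\,dt>\delta T+\log\bar u(x)+C+y\Big)\le e^{-y/4}+e^{-n}.$$

*Proof.* In Steps 1–3, the constants $c,C$ do not depend on $\alpha$ or on the truncation level $K$ introduced below.

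Put $u_v=\partial_vF$. By monotonicity, $e^{-t}\le\partial_vP_tM\le n$, so $\frac12\le u_v\le n/\alpha$. Also
$$\partial_v\mathcal LF=\alpha u_v-1\le\alpha u_v.\tag{12}$$
Write $\ell_v=\log u_v$ and $D_{vw}=\ell_v(x^w)-\ell_v(x)$. Call an ordered pair $(v,w)$ *near* if $0<\operatorname{dist}(v,w)\le r$, and *far* if the distance exceeds $r$.

**Step 1: an inequality on squares.** For a near pair let
$$J_{vw}=s_v\psi_v^2\,\frac{\partial_v\mathcal L_wF}{u_v}-s_v\psi_v\,\partial_v\mathcal L_wH.$$
We construct $\tilde J_{vw}\le J_{vw}$ such that
$$|\tilde J_{vw}|\le C,\quad E_{\{v,w\}}(\tilde J_{vw}+\tilde J_{wv})\ge0,\quad J_{vw}\ge c\big(e^{D_{vw}}+\mathbf 1_{v\sim w}e^{\ell_w-\ell_v}\big)-C.\tag{13}$$

Fix the other spins. Let $p_{ij}$, for $i,j=\pm1$, be the conditional law of $(x_v,x_w)$, with marginals $p_{i\cdot}$ and $p_{\cdot j}$. The square $\{\pm1\}^2$ has sides $e_j=\{x_w=j\}$ and $e'_i=\{x_v=i\}$. Regard the gradient $u$ as a function on the sides: $u(e_j)=\partial_vF$ and $u(e_i')=\partial_wF$. Formula (1) gives
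$$\tfrac14p_{\cdot j}\,s_v\,\partial_v\mathcal L_wF\big|_{x_w=j}=-\sum_iij\,q_{ij}\,u(e'_i),\qquad q_{ij}=\frac{p_{++}p_{+-}p_{-+}p_{--}}{p_{-i,-j}\,p_{i\cdot}\,p_{\cdot j}}.$$

We have $q_{++}/q_{+-}=\mathbb P(x_v=-1\mid x_w=1)/\mathbb P(x_v=-1\mid x_w=-1)\le1$. The three analogous inequalities show that
$$\max(q_{++},q_{--})\le\min(q_{+-},q_{-+}),$$
strictly if $v\sim w$. Let $q$ be the midpoint of these two numbers. Since $u(e_+)-u(e_-)=u(e_+')-u(e_-')$,
$$-\sum_iij\,q_{ij}\,u(e'_i)=\sum_i|q-q_{ij}|\,u(e_i')+q\big(u(e_{-j})-u(e_j)\big).$$

The same formula holds with $v,w$ exchanged, and with $H,\psi$ in place of $F,u$. The right sides are thus given by one symmetric matrix $k(e,e')$ on the four sides, with nonnegative off-diagonal entries. Put $z=u/\psi$. On the side $e=e_j$,
$$J_{vw}=\frac4{p_{\cdot j}}\sum_{e'\ne e}k(e,e')\psi(e)\psi(e')\Big(\frac{z(e')}{z(e)}-1\Big).$$
Define $\tilde J_{vw}$ by replacing each ratio with its minimum with $2$. The second claim in (13) follows from $\min(t,2)+\min(1/t,2)\ge2$. The third holds because $k\ge c$ for opposite sides, and also for adjacent sides when $v\sim w$.

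**Step 2: far flips.** Put
$$\omega_v=s_v\psi_v^2,\qquad Z=\sum_v\omega_v\asymp n,\qquad\bar\omega_v=\omega_v/Z,\qquad\Psi=\sum_v\bar\omega_v\ell_v.$$
Let $a_w=\sum_{v\text{ far from }w}\bar\omega_vD_{vw}$.

For far pairs, $\partial_v\mathcal L_wH=0$ and $\partial_v\mathcal L_wF=c_w(e^{D_{vw}}-1)u_v$. Also $\partial_v\mathcal L_v=-\partial_v$. Multiply (12) by $\bar\omega_v/u_v$ and sum over $v$. Jensen's inequality gives
$$\sum_wc_w(e^{a_w}-1)\le\sum_{\rm far}\bar\omega_vc_w(e^{D_{vw}}-1)\le\alpha-\mathcal R_H-\frac1Z\sum_{\rm near}J_{vw}.\tag{14}$$

**Step 3: the drift of $e^{\Psi/4}$.** Let $\Delta_w=\Psi(x^w)-\Psi(x)$, $\lambda_w=Z(x)/Z(x^w)=1+O(1/n)$, and $\hat\ell_v=\ell_v-\frac1n\sum_{v'}\ell_{v'}$. The weights $\bar\omega_v$ sum to one, and far flips do not change $\omega_v$. Hence
$$\Delta_w=\lambda_wa_w+\sum_{v\text{ near }w}\bar\omega_v(x^w)D_{vw}+\sum_v\big(\bar\omega_v(x^w)-\bar\omega_v(x)\big)\hat\ell_v(x).$$
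Since $a_w(x^w)=-\lambda_wa_w(x)$, the function $\zeta_w=n\big(\Delta_w-\frac{1+\lambda_w}2a_w\big)$ satisfies $\zeta_w(x^w)=-\zeta_w(x)$. Moreover,
$$\zeta_w\le C(|a_w|+B_w),\qquad B_w=\sum_{v\text{ near }w}\big((D_{vw})_++|\hat\ell_v|\big)+\frac1n\sum_v|\hat\ell_v|.$$
Let $\tilde\zeta_w$ be $\zeta_w$ truncated to $[-K,K]$. Detailed balance gives $E_w(c_w\tilde\zeta_w)=0$. Using $(t-K)_+\le t^2/K$, we obtain
$$\Delta_w\le a_w'+\xi_w,\qquad a'_w=a_w+\frac{C|a_w|}n,\qquad\xi_w=\frac1n\Big(\tilde\zeta_w+\frac{CB_w^2}K\Big).$$

Here $a_w=O(\log n)$ and $\xi_w=O(n^{-1}\log^2n)$. By convexity,
$$4(e^{\Delta_w/4}-1)\le2(e^{a_w'/2}-1)+2(e^{\xi_w/2}-1)\le e^{a_w}-1+\xi_w+o(1/n).\tag{15}$$
For the second inequality, replacing $a_w'$ by $a_w$ costs $O(n^{-1}\log n)|e^{a_w/2}-1|$. This cost is absorbed using $e^a-1-2(e^{a/2}-1)=(e^{a/2}-1)^2$.

By (G2), $\sum_v\hat\ell_v^2\le C\sum_{v\sim w}(\ell_v-\ell_w)^2$. Therefore
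$$\frac1n\sum_wB_w^2\le C\,\Xi,\qquad\Xi=\frac1n\sum_{\rm near}\big(e^{D_{vw}}+\mathbf 1_{v\sim w}e^{\ell_w-\ell_v}\big).$$
From $J\ge(1-\alpha)\tilde J+\alpha J$ and (13),
$$\frac1Z\sum_{\rm near}J_{vw}\ge\frac1Z\sum_{\rm near}\tilde J_{vw}+c\alpha\,\Xi-C\alpha.$$
Choose $K$ large in terms of $\alpha$. Then (14) and (15) give
$$4e^{-\Psi/4}\mathcal Le^{\Psi/4}\le C\alpha-\mathcal R_H+W+o(1),\qquad W=\frac1n\sum_wc_w\tilde\zeta_w-\frac1Z\sum_{\rm near}\tilde J_{vw}.\tag{16}$$

**Step 4: conclusion.** In the $(v,w)$ term of $W$, replace $n/Z$ by $E_{\{v,w\}}(n/Z)$. This changes $W$ by $O(1/n)$, and Lemma 2.1 then applies by (13). So $\int_0^TW\,dt\le\delta T/2+C$, except with probability $e^{-n}$.

The process $\exp\big(\frac14\Psi(X_T)-\frac14\Psi(x)-\int_0^Te^{-\Psi/4}\mathcal Le^{\Psi/4}\,dt\big)$ is a mean-one martingale. Except with probability $e^{-y/4}$, therefore,
$$-4\int_0^Te^{-\Psi/4}\mathcal Le^{\Psi/4}\,dt\le\Psi(x)-\Psi(X_T)+y\le\log\bar u(x)+C+y.$$
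The last step uses Jensen's inequality and $\Psi\ge-\log2$. Insert (16), with $\alpha$ chosen so that its term $C\alpha$ is below $\delta/4$. ∎

## 5. Realizable Gibbs measures in zero field

In Sections 5–7, $b=0$ and $\beta>\beta_c$. Fix a small absolute constant $c_1$ and then a large absolute constant $d_0$. For small enough $c$, Theorem 1 is covered by two cases.

- **Case I.** Either $\theta\le1/(4\sqrt d)$, or $d<d_0$ and $\beta-\beta_c$ is sufficiently small.
- **Case II.** $d\ge d_0$, $\theta>1/(4\sqrt d)$ and $\beta\le c_1/\log d$.

For a realizable Gibbs measure put $h_{uv}=\phi(y_{u\to v})$ and $Y_v=\sum_{u\sim v}h_{uv}$. Then $y_{u\to v}=Y_u-h_{vu}$, $|y_{u\to v}|\le y_*$, and $\mathbb Ex_o=\mathbb E\tanh Y_o$.

### 5.1 Case I

**Lemma 5.1.** In Case I, every realizable Gibbs measure is $\mu^+$, $\mu^-$ or $\mu^0$.

*Proof.* We have $\operatorname{sd}(h)\le\theta\operatorname{sd}(y)$, so $\operatorname{sd}(y)\le\operatorname{sd}(Y)/(1-\theta)$. It suffices to show $\operatorname{sd}(Y)=0$.

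The variable $Y_v$ differs from $\sum_{u\sim v}\phi(Y_u-\mathbb Eh)$ by at most $d\theta\operatorname{sd}(h)$ in $L^2$. By (4),
$$\operatorname{sd}(Y)\le\Big(2\theta\sqrt d+\frac{d\theta^2}{1-\theta}\Big)\operatorname{sd}(Y).$$
This settles the case $\theta\le1/(4\sqrt d)$.

Near $\beta_c$, write $h_{uv}=\theta y_{u\to v}+\chi_{uv}$. Then $\operatorname{sd}(\chi)\le\Lambda\operatorname{sd}(y)$, where $\Lambda=\theta-\phi'(y_*)$. Solving for $h_{uv}$ in terms of $Y$ and $\chi$, and summing over $u$, gives
$$(1+(d-1)\theta^2)Y_v-\theta\sum_{u\sim v}Y_u=\sum_{u\sim v}(\chi_{uv}-\theta\chi_{vu}).$$
By (4), $(1-\theta\sqrt{d-1})^2\operatorname{sd}(Y)\le\frac{2d\Lambda}{1-\theta}\operatorname{sd}(Y)$. As $\beta\downarrow\beta_c$ we have $\Lambda\to0$, while $\theta\sqrt{d-1}\to(d-1)^{-1/2}<1$. ∎

**Lemma 5.2.** In Case I there are a test function $H$ and $\lambda>0$ such that $\mathcal R_H(x)\ge\lambda$ whenever $\operatorname{emp}(x)$ is sufficiently close to $\mu^0$.

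*Proof.* We work on $\mathbb T$. For $g$ invariant under the stabilizer of $o$, let $g_v$ be its translate to $v$, and put $\mathsf Dg=\sum_v\partial_og_v$. Let $\psi_t=\mathsf DP_tx_o$. By finite speed of propagation, this series and its time derivative $\mathsf D\mathcal LP_tx_o$ converge uniformly on bounded time intervals.

In Case I, $(d-1)\theta^2<1$. By [BKMP], the free dynamics on finite $(d-1)$-ary trees then has a uniform spectral gap. Its Poincaré inequality passes to $\mu^0$, so $|\mu^0(x_oP_tx_v)|\le e^{-ct}$. By (1),
$$\theta^{\operatorname{dist}(o,v)}-\mu^0(x_oP_tx_v)=\int_0^t\mu^0(s_o\,\partial_oP_{t'}x_v)\,dt'.$$
The integrands are nonnegative. Summing over the sphere of radius $r$, with $t=Cr$, gives
$$\int_0^{Cr}\mu^0(s_o\psi_t)\,dt\ge\tfrac12\big((d-1)\theta\big)^r.$$
Since $(d-1)\theta>1$, the function $t\mapsto\mu^0(s_o\psi_t^2)$ is unbounded. Its derivative is therefore positive at some $t$. For $g=P_tx_o$ this says
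$$\mu^0(s_o\,\mathsf Dg\,\mathsf D\mathcal Lg)>0.\tag{17}$$

Now let $g^{(r)}=P_t^{B_r(o)}x_o$. Then $\mathcal Lg^{(r)}=P_t^{B_r(o)}\mathcal Lx_o+\sum_{\operatorname{dist}(o,v)=r+1}\mathcal L_vg^{(r)}$. By finite speed of propagation, $g^{(r)}\to g$ and $\mathcal Lg^{(r)}\to\mathcal Lg$ superexponentially in sup norm. These functions depend on at most $d^{r+3}$ spins. Telescoping shows that their images under $\mathsf D$ also converge uniformly.

So (17) holds for some $g^{(r)}$. This function is local and increasing, with $\partial_og^{(r)}\ge e^{-t}$. On $G$, take $H=\sum_vg^{(r)}_v$, defined through covering maps. Property (G1) and continuity finish the proof. ∎

### 5.2 Case II

Put $\kappa=1/\beta$, $s_*=1000\kappa/d$ and $\rho=4s_*$. Thus $c_1^{-1}\log d\le\kappa\le4\sqrt d$, and $\rho$ is small. Call $x$ **gapped** if
$$|m(x)|\le\frac{100}{\sqrt d},\qquad\#\{v:x_v(Ax)_v<\kappa\}\le\rho n,\qquad\sum_v\big(x_v(Ax)_v\big)_-\le\rho\langle x,Ax\rangle.$$

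**Lemma 5.3.** In Case II, if $\bar s=\frac1n\sum_vs_v\ge s_*$, then $\mathcal R_M(x)\ge100$. Always $\mathcal R_M\ge-1$.

*Proof.* For $v\sim w$ we have $\partial_v\hat x_w\ge\beta e^{-4\beta}s_w\ge\beta s_w/2$. Hence
$$\mathcal R_M\ge\frac{\beta\langle s,As\rangle}{2n\bar s}-1.$$
Let $\varepsilon_0=4C_1^2\log d/d\le s_*/2$. By (G4), every set $S$ has $\langle\mathbf 1_S,A\mathbf 1_S\rangle\ge\frac d{2n}(|S|^2-\varepsilon_0^2n^2)$. Include each $v$ in $S$ independently with probability $s_v$ and take expectations. This gives $\langle s,As\rangle\ge dn\bar s^2/4$, so $\mathcal R_M\ge\beta d\bar s/8-1\ge100$. ∎

**Lemma 5.4.** In Case II, let $\mu\ne\mu^\pm$ be a realizable Gibbs measure with $\mu(s_o)\le s_*$. Then every $x$ with $\operatorname{emp}(x)$ sufficiently close to $\mu$ is gapped. If $\beta\le\log d/(1000\sqrt d)$, no such $\mu$ exists.

*Proof.* Let $\Sigma=\sum_{u\sim o}x_u$. By (4), $\operatorname{sd}(\Sigma)\le2\sqrt d$.

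Suppose $\mathbb Ex_o\ge100/\sqrt d$. Then $\mathbb P(\Sigma<50\sqrt d)\le0.0016$, so $\mathbb Ex_o=\mathbb E\tanh(\beta\Sigma)\ge0.99$. The set $S=\{v:Y_v\le1\}$ therefore has density $a\le0.05$.

A vertex outside $S$ sends messages $h\ge\phi(1-\beta)\ge0.7\beta$, and every message is at least $-\beta$. As $\beta d$ is large, each vertex of $S$ has at least $d/4$ neighbors in $S$. By (4), $ad/4\le da^2+2a\sqrt d$, so $a=0$. All cavity fields are then at least $1-\beta>0$. Iterating (2) gives $\mu=\mu^+$, a contradiction. By symmetry, $|\mathbb Ex_o|<100/\sqrt d$.

Given $\Sigma\ne0$, the spin $x_o$ has the opposite sign with probability $p(\Sigma)=(1+e^{2\beta|\Sigma|})^{-1}\le s_o/2$. Also $s_o\ge0.4$ when $|\Sigma|<\kappa$. Hence $\mathbb P(x_o\Sigma<\kappa)\le3s_*$.

Since $p$ decreases in $|\Sigma|$, Chebyshev's association inequality gives $\mathbb E(x_o\Sigma)_-\le\frac12s_*\mathbb E|\Sigma|$. It follows that $\mathbb E x_o\Sigma\ge\frac12\mathbb E|\Sigma|>0$. All three conditions for being gapped thus hold strictly under $\mu$.

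Finally, $\mathbb P(|\Sigma|\le103\sqrt d)\ge\frac12$, so $\mu(s_o)\ge\frac12e^{-206\beta\sqrt d}$. When $\beta\le\log d/(1000\sqrt d)$, this exceeds $4000/\sqrt d\ge s_*$. ∎

## 6. The dynamics does not find gapped configurations

**Proposition 6.1.** In Case II, let $X_0\sim\nu_p$ with $p\in[\frac14,\frac34]$, and let $t\le\frac1{20}\log n$. The probability, over both the graph and the dynamics, that $X_t$ is gapped is at most $Cn^{-1/20}$.

*Proof.* We work in the configuration model, which is simple with probability bounded away from zero. The update rule $\hat x_v=\tanh(\beta(Ax)_v)$ remains monotone on multigraphs. Let $\omega_v$ consist of the initial spin and the marked clock rings at $v$ up to time $t$.

A *switching* picks two half-edges independently and uniformly and exchanges their roles in the pairing. With $\omega$ held fixed, switchings form a reversible chain on pairs (pairing, $\omega$). Run it in stationarity. Let $A_i$ be the adjacency matrix after $i$ steps, and let $x^{(i)}$ be the corresponding value of $X_t$. Put $\varepsilon=10\rho$, so that $\varepsilon d=40000\kappa$.

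Suppose $x^{(0)}$ is gapped with probability at least $n^{-1/20}$. By pigeonholing, with probability at least $cn^{-1/20}$ it is gapped and both $m(x^{(0)})$ and $\langle x^{(0)},A_0x^{(0)}\rangle/n$ lie in specified intervals of length $1/d$. Call such a state *successful*.

**Step 1: one switching has little effect.** Fix the multigraph. Say that $v$ is pinned to $\pm$ if its initial spin is $\pm$ and its clock does not ring. Each event has probability at least $p_0=e^{-t}/4$.

Let $I_v\ge0$ be the difference between the conditional means of $m(X_t)$ under these two pinnings. Since $\sum_v\operatorname{Var}\mathbb E[m(X_t)\mid\omega_v]\le1$, we have $\sum_vI_v^2\le2/p_0$.

A switching changes only edges within a set $U$ of at most four vertices, each uniformly distributed. The outputs before and after it both lie between the outputs with $U$ pinned to $-$ and to $+$. Change these pins one at a time. Each increment is nonnegative, and conditioning on the other pins costs a factor at most $p_0^{-3}$. The expected fraction of spins changed by a switching is therefore at most
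$$4p_0^{-3}\sqrt{2/(p_0n)}\le n^{-0.3}.$$

**Step 2: long successful paths are not too unlikely.** Let $k=2\lceil\log^2n\rceil$. Let $\mathsf K$ be the $k$-step kernel restricted to pairs of successful states whose outputs differ in at most $\varepsilon n$ sites. It is self-adjoint. The unrestricted $k$-step kernel is positive semidefinite, so
$$\langle1,\mathsf K1\rangle\ge(cn^{-1/20})^2-kn^{-0.3}/\varepsilon\ge1/n.$$
Choose an even $l$ with $J:=kl=(100+o(1))\varepsilon dn$. Jensen's inequality for the spectral measure gives $\langle1,\mathsf K^l1\rangle\ge n^{-l}=e^{-o(n)}$.

So with probability $e^{-o(n)}$, the states at times $0,k,\dots,J$ are all successful and consecutive outputs differ in at most $\varepsilon n$ sites. We show that this event has probability at most $e^{-cn}$.

**Step 3: typical behavior of the graphs.** Condition on the initial state, with $x=x^{(0)}$ gapped. Put $Q=\langle x,A_0x\rangle$. Then $Q\ge(1-\rho)\kappa n-\rho Q$, so $Q\ge\kappa n/2$.

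Let $N=dn$. In one step, a present pair of half-edges disappears with probability $4(N-2)/N^2$, and an absent pair appears with probability $4/N^2$. So for fixed $a\in\{0,\pm1\}^V$, the statistic $Z_i=\langle a,A_ix\rangle$ satisfies
$$\mathbb E[Z_{i+1}-\bar Z\mid\text{past}]=r(Z_i-\bar Z),\qquad r=1-\frac{4(N-1)}{N^2},\qquad\bar Z=d\,m(x)\langle a,1\rangle+O(1).$$
Note that $300\varepsilon\le1-r^J\le500\varepsilon$.

Take $a=x\mathbf 1_D$ with $|D|\le2\varepsilon n$. For $d\ge d_0$ we have $(1-r^i)|\bar Z|\le\varepsilon\kappa n/20$. A step changes $Z_i$ by at most $8$, and changes it with probability at most $8\varepsilon$. The martingale $r^{-i}(Z_i-\bar Z)$ thus has bounded increments and total conditional variance $O(\varepsilon J)=O(\varepsilon\kappa n)$, with absolute constants.

By Freedman's inequality, a deviation of $\varepsilon\kappa n/20$ has probability at most $e^{-c'\varepsilon\kappa n}$, with $c'$ absolute. There are at most $(ed)^{2\varepsilon n}$ sets $D$, and $\kappa\ge c_1^{-1}\log d$. So, except with probability $e^{-cn}$,
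$$\langle x\mathbf 1_D,A_ix\rangle\ge r^i\langle x\mathbf 1_D,A_0x\rangle-\varepsilon\kappa n/10\qquad(i\le J,\ |D|\le2\varepsilon n).\tag{18}$$
For $a=x$ we have $\bar Z\le10^4n+O(1)\le Q/2$. Azuma's inequality gives, except with probability $e^{-cn}$,
$$\langle x,A_Jx\rangle\le Q-150\varepsilon Q+\varepsilon\kappa n.\tag{19}$$
By stationarity, all the $A_i$ also satisfy (G4), except with unconditional probability $e^{-cn}$.

**Step 4: these properties exclude a successful path.** Suppose the path moves more than $\varepsilon n$ away from $x$. At the first multiple $i$ of $k$ when this happens, write $x'=x^{(i)}=x-2a$, where $a=x\mathbf 1_D$ and $\varepsilon n<|D|\le2\varepsilon n$. Success gives $|\langle a,1\rangle|\le n/d$. Since $c_1$ is small, (G4) gives
$$\langle x\mathbf 1_{D'},A_ia\rangle\le2\varepsilon n+2C_1\varepsilon n\sqrt{2\varepsilon d\log d}\le\varepsilon\kappa n/10\qquad(D'\subset D).\tag{20}$$

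Let $D'$ consist of the $v\in D$ with $x_v(A_0x)_v\ge\kappa$ and $x_v'(A_ix')_v\ge\kappa$. Both configurations are gapped, so $|D'|\ge0.8\varepsilon n$. By (18), $\langle x\mathbf 1_{D'},A_ix\rangle\ge0$. Also $-\langle x\mathbf 1_{D'},A_ix'\rangle\ge\kappa|D'|$. Adding these inequalities gives $2\langle x\mathbf 1_{D'},A_ia\rangle\ge0.8\varepsilon\kappa n$, contradicting (20).

Hence $x^{(J)}=x-2a$ with $a=x\mathbf 1_D$ and $|D|\le\varepsilon n$, and (20) holds for this $D$ and $i=J$. By (18) and the third condition for being gapped, $\langle a,A_Jx\rangle\ge-\rho Q-\varepsilon\kappa n/10$. With (19) and (20),
$$\langle x^{(J)},A_Jx^{(J)}\rangle\le Q-150\varepsilon Q+4\rho Q+2\varepsilon\kappa n\le Q-100\varepsilon Q<Q-n/d.$$
So the final state is not successful. This contradicts Step 2. ∎

## 7. Proof of Theorem 1

In Case I take $H$ and $\lambda$ from Lemma 5.2. In Case II take $H=M$ and $\lambda=100$. Let $\mathcal G$ be the set of gapped configurations if we are in Case II with $\beta>\log d/(1000\sqrt d)$. Otherwise let $\mathcal G$ be empty.

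There are local functions $f_1,\dots,f_k$ and a constant $C$ such that
$$\mathcal R_H(x)\ge\lambda-C\sum_{i\le k}\mathcal D_{f_i}(x)^2-101\cdot\mathbf 1_{\mathcal G}(x)\qquad(x\notin\mathcal B^+\cup\mathcal B^-).\tag{21}$$
On $\mathcal G$ this follows from $\mathcal R_M\ge-1$. Suppose it failed off $\mathcal G$ for every choice. Since $\mathcal R_H$ is bounded, there would be configurations $x_n\notin\mathcal B^+\cup\mathcal B^-\cup\mathcal G$ with $\mathcal R_H(x_n)<\lambda$ and $\mathcal D_f(x_n)\to0$ for every $f$. Along a subsequence, their empirical measures converge to a realizable Gibbs measure other than $\mu^\pm$. This contradicts Lemmas 5.1–5.2 in Case I, and Lemmas 5.3–5.4 in Case II.

Let $\tau$ be the hitting time of $\mathcal B^+\cup\mathcal B^-$, and let $\Gamma_T$ be the time spent in $\mathcal G$ up to time $T$. On $\{\tau>T,\ \Gamma_T\le T/10\}$, (21) and Lemma 2.1 give $\int_0^T\mathcal R_H\,dt\ge\frac34\lambda T-C$, except with probability $ke^{-n}$. Proposition 4.1 with $\delta=\lambda/4$ then gives
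$$\mathbb P_x(\tau>T)\le C\,\bar u(x)^{1/4}e^{-\lambda T/8}+\mathbb P_x(\Gamma_T>T/10)+Ce^{-n}.\tag{22}$$

**Part (c).** Here $\mathcal G$ is empty. Since $\bar u\le n/\alpha$, (22) gives $\mathbb P_x(\tau>C\log n)\le n^{-11}$. Apply the strong Markov property and Lemma 3.4.

**Part (a).** If $\mathcal G$ is empty, the same bound on $\tau$ holds. Otherwise take $T=\frac1{20}\log n$. The first term of (22) is then $O(n^{-3/8})$. By Proposition 6.1 and Markov's inequality, whp $\mathbb P_{\nu_{1/2}}(\Gamma_T>T/10)\le n^{-1/25}$.

By symmetry the two basins are equally likely. Lemma 3.4 shows that the law at time $C\log n$ is within $O(n^{-1/25})$ of $\frac12(\pi^++\pi^-)$, which is exponentially close to $\pi$. The distance to $\pi$ is nonincreasing in time.

**Part (b).** Choose $p'$ uniformly from $[\frac12,\min(p,\frac34)]$, and start from $\nu_{p'}$. We have $\frac d{dp'}\nu_{p'}(F)=2n\,\nu_{p'}(\bar u)$ and $|F|\le n/\alpha$. So $\mathbb E\bar u(X_0)$ is bounded independently of $n$. For fixed $T$, (22) and Proposition 6.1 now give whp
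$$\mathbb P(\tau>T)\le C(p)e^{-\lambda T/8}+o(1).$$

The magnetization on $\mathbb T$ is nonnegative, by symmetry and monotonicity. So (3) gives $m(X_{T+L_0})\ge-o(1)$ with probability $1-o(1)$. By Lemma 3.4, the chain hits $\mathcal B^-$ by time $T$ with probability $o(1)$.

Since $\mathcal B^+$ is increasing, the chain from $\nu_p$ hits it by time $T$ with probability at least $1-C(p)e^{-\lambda T/8}-o(1)$. Let $T\to\infty$ slowly and apply Lemma 3.4. ∎

## 8. Proof of Theorem 2

Fix any $\beta>0$ and $b>0$. We compare the dynamics in field $0$ with the dynamics in field $b$.

**Lemma 8.1.** There is $\gamma_0>0$ with the following property. Consider a realizable coupling of a zero-field Gibbs measure and a field-$b$ Gibbs measure, with cavity fields $y$ and $y'$. Then
$$\Gamma:=\mathbb E(y_{u\to v}-y'_{u\to v})_+\notin(0,\gamma_0).$$

*Proof.* Put $\Delta_e=(y_e-y'_e)_+\le2d\beta$, and call $e$ *active* if $\Delta_e>b/d$. The predecessors of $u\to v$ are the edges $w\to u$ with $w\ne v$. In (2), the extra field $b$ outweighs all inactive predecessors together. So
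$$\Delta_e\le\theta\sum_{\text{active predecessors }e'}\Delta_{e'}.$$
In particular, if $\Gamma>0$, active edges occur with positive probability, and each has an active predecessor.

Fix $r$ with $2d\beta\theta^r<b/d$. Following active predecessors from any active edge, we meet a branching within $r$ steps. Following one of the branches, we meet another within $r$ further steps. From this second branch vertex there are three disjoint infinite rays in the undirected forest of active edges.

Let $S$ be the set of vertices on bi-infinite paths of that forest. Each vertex of $S$ has at least two neighbors in $S$, and is within distance $2r+2$ of one with at least three. By invariance and a union bound,
$$\mathbb E[\deg_S(o)\mid o\in S]\ge2+d^{-2r-3}.$$
On the other hand, $0<\mathbb P(o\in S)\le2d^2\Gamma/b$. For small $\Gamma$ this contradicts (5). ∎

On $\mathbb T$, run $X$ in field $0$ and $X'$ in field $b$, both from $\nu_{1/2}$. By Lemma 2.1 and (3), the time average of $(\mathbb E\mathcal L_of(X_t))^2$ tends to zero for each local $f$. The same holds for $X'$ with its own generator. So along some times $t_k\to\infty$, the two laws converge to Gibbs measures $\mu$ and $\mu'$. The measure $\mu$ is invariant under the global spin flip.

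We claim that $\Gamma(\mu\otimes\mu')=0$. Suppose not, and choose $0<\gamma<\frac12\min(\gamma_0,\Gamma(\mu\otimes\mu'))$. Let $\Gamma_r=\mathbb E(y^{(r)}-y'^{(r)})_+$, the expectation of a bounded local function. The cavity fields converge in $L^1$ under each marginal. We can therefore fix $r\ge1$ with $|\Gamma-\Gamma_r|\le\gamma/2$ for *every* coupling of $\mu$ and $\mu'$.

For $a\in[0,1]$, couple $X$ and $X'$ as follows. Independently at each vertex, give them independent initial spins and marked clocks with probability $a$, and identical ones otherwise. At time $t_k$, the quantity $\Gamma_r$ is continuous in $a$, by finite speed of propagation. It vanishes at $a=0$, by monotonicity. It exceeds $\gamma$ at $a=1$, for large $k$.

Choose $a_k$ at which $\Gamma_r=\gamma$. A subsequential limit of these joint laws is a realizable coupling of $\mu$ and $\mu'$ with $\Gamma\in[\gamma/2,3\gamma/2]$. This contradicts Lemma 8.1 and proves the claim.

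Thus $y'\ge y$ almost surely when the two are independent. Since $y$ is symmetric, $y'\ge0$. Iterating (2) gives $y'\ge\Phi^i(0)\to y_*$, so $\mu'=\mu^+$.

Take $t_0=t_k$ with $k$ large. By (3), the chain on $G$ from $\nu_{1/2}$ lies in $\mathcal B^+$ at time $t_0$, except with probability $e^{-cn}$. By monotonicity the same holds for every $p\ge\frac12$. Lemma 3.4, together with the monotonicity in time of the distance to $\pi$, proves the first statement.

The field-$b$ plus measure on $\mathbb T$ dominates the zero-field one. So for $\beta>\beta_c$ and large $k$, the configuration at time $t_0$ also lies in the zero-field basin $\mathcal B^+$, except with probability $e^{-cn}$. Lemma 3.4 proves the second statement. ∎

The proofs also determine the critical bias on the tree in the range of Theorem 1.

**Corollary 8.2.** On $\mathbb T$, $\nu_pP_t\to\mu^+$ weakly in each of the following cases:

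- $b>0$, $p\ge\frac12$ and $\beta$ is arbitrary;
- $b=0$, $p>\frac12$ and $\beta$ is as in Theorem 1.

*Proof.* For every $\delta_0$, we showed that the chain on $G$ hits $\mathcal B^+$ by some fixed time with probability at least $\frac12$. By Lemma 3.4 and (3), the magnetization on $\mathbb T$ is at least $m_*-\delta_0$ at all large times. Since $\nu_pP_t$ is dominated by the all-plus law, which converges to $\mu^+$, the claim follows. ∎
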